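# Symbolic dynamics and topological entropy in delay-perturbed ODEs, uniformly with respect to the delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the topological entropy of a smooth three-dimensional ODE in an isolating neighbourhood is continuous under smooth delayed perturbations, uniformly with respect to the delays. The delays may be arbitrarily long, incommensurate or distributed. Upper semicontinuity holds in every dimension. It follows from a Yomdin-type inequality for Delay Differential Equations (DDEs) whose constants do not depend on the delays. For the Rössler system we show that symbolic dynamics survives every continuous perturbation below one fixed amplitude, whatever the delays. For small smooth perturbations the coding is a conjugacy when the product of amplitude and delay is small, and this restriction cannot be removed.

## 1 Introduction

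The subject of this paper is the delayed perturbation of an ODE,

$$x'(t)=f(x(t))+\varepsilon\, g\big(x(t),x(t-\tau_1),\dots,x(t-\tau_m)\big),\qquad x(t)\in\mathbb R^d. \tag{1}$$

Szczelina and Zgliczyński [1] studied (1) for the Rössler field $f$, with $\varepsilon=10^{-3}$, one delay $\tau=1$ and two non-zero choices of $g$. With computer assistance they proved that a trapping region and symbolic dynamics on two symbols persist. They also expressed the expectation that the dynamics is preserved for any bounded $g$ once $\varepsilon$ is small.

In this work we determine in what sense this is true when no bound is placed on the delays. For the Rössler system, one threshold on the size of the perturbation preserves symbolic dynamics for all continuous perturbations and all delays. The coding is one-to-one when $|\varepsilon|(1+\tau)$ is small. It need not be when $|\varepsilon|\tau$ is large, since many new periodic solutions can then share one itinerary (Theorem 7).

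So a weak, long-delayed feedback does create new dynamics. Our main result says that the entropy nevertheless barely changes. Let $h(\varepsilon,\tau_1,\dots,\tau_m)$ be the topological entropy of (1) in an isolating neighbourhood of the ODE, and let $h_0$ be that of the ODE. For $f,g\in C^\infty$ and $d\le 3$ we prove

$$\lim_{\varepsilon\to0}\ \sup_{\tau_1,\dots,\tau_m\ge0}\big|h(\varepsilon,\tau_1,\dots,\tau_m)-h_0\big|=0 .$$

No hyperbolicity is assumed and equilibria are allowed. The upper estimate holds for every $d$, while the lower one can fail for every $d\ge4$ (Theorem 6).

Section 2 rewrites the equation in a form whose bounds do not involve the delays. Section 3 estimates the entropy at small scales. Section 4 contains the fixed point argument that gives persistence, and Section 5 combines these tools.

### 1.1 The results in the context of earlier research

Topological horseshoes of ODEs persist under small delays [2] and under small non-autonomous perturbations [3]. Gierzkiewicz and Szczelina [4] proved persistence of the Sharkovskii property under delayed perturbations, with a threshold depending on $f$, $g$ and $\tau$. Gimeno, de la Llave and Yang [5] proved persistence of uniformly hyperbolic solutions under regular functional perturbations. Outside the perturbative setting, chaos in the Mackey–Glass equation was recently established in [6]. These works construct particular solutions, and so give no upper bound on the entropy.

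In finite dimension, upper semicontinuity of entropy for $C^\infty$ systems is due to Yomdin [7] and Newhouse [8], see also Buzzi [9]. The constants in that theory grow with the dimension. This is the obstacle here, because attractors of DDEs can have dimension growing with the delay, as Farmer observed numerically [10].

We count solutions through the small singular values of the equation linearized along a whole orbit segment. Luo and Yang [11] used this device to construct symbolic extensions of finite-dimensional $C^{1,\alpha}$ maps, and it is combined with the Yomdin–Gromov algebraic lemma in [12]. We replace the algebraic lemma by a random slicing and a volume bound for complex varieties, which makes the constants independent of the delays.

The lower bound follows Katok's construction of horseshoes [13], extended to semiflows by Lian and Young [14], and uses a time change as in [5]. The extra periodic solutions come from the reappearance mechanism described by Yanchuk and Perlikowski [15].

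### 1.2 Notation

The flow of $x'=f(x)$ is $\varphi_t$. A compact set $K\subset\mathbb R^d$ is *isolating* if its maximal invariant subset $\operatorname{Inv}K$ lies in $\operatorname{int}K$. The space $C(\mathbb R,K)$ carries locally uniform convergence, and $x_t=x(t+\cdot)$. We use two elementary counting bounds.

- **(N1)** For $0<\theta\le1$, a set of $T$ elements has at most $(e/\theta)^{\theta T}$ subsets of size at most $\theta T$.
- **(N2)** The $L$-Lipschitz functions $y:[0,\ell]\to\mathbb R^d$ with $|y(0)|\le R$ split into at most $\exp\big(c_d(1+(R+L\ell)/\delta)\big)$ classes of diameter at most $\delta$ in the supremum norm.

## 2 Description of the set of solutions

### 2.1 Basic definitions

Let $\mu=(\mu_1,\dots,\mu_m)$ be probability measures on $[0,\infty)$, and let $\mu_0=\delta_0$. In Sections 2 and 3 we study

$$x'(t)=F(Sx(t)),\qquad Sx(t)=\Big(\int x(t-s)\,\mu_j(ds)\Big)_{j=0}^m. \tag{2}$$

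Discrete delays correspond to $\mu_j=\delta_{\tau_j}$. No term of (2) is assumed to be small.

**Definition 1.** Let $K$ be compact and let $\mathcal X\subset C(\mathbb R,K)$ be the set of entire solutions with values in $K$. Let $N(\mathcal X,T,\delta)\ge1$ be the least number of sets of diameter at most $\delta$, for the distance $\sup_{[0,T]}|x-\tilde x|$, that cover $\mathcal X$. Put

$$h(\mathcal X,\delta)=\lim_{T\to\infty}\tfrac1T\log N(\mathcal X,T,\delta),\qquad h(\mathcal X)=\lim_{\delta\to0}h(\mathcal X,\delta).$$

By submultiplicativity, the first limit is also the infimum over $T$. The set $\mathcal X$ is compact, and $h(\mathcal X)$ is the topological entropy of the translation flow on it. For bounded delays it equals the entropy of the usual semiflow on the segments of these solutions.

Assume that $K\subset\{|x|\le R\}$ and that $F$ is $C^r$ on $\mathcal B=\{|x|\le 2R\}^{m+1}$. Put

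$$\Phi(y_0,\dots,y_m)=F(y_0,\dots,y_m)+y_0,\qquad \Lambda=\sup_{\mathcal B}\|D\Phi\|.$$

By *the data* we mean $d,m,r,R$ and an upper bound for $\|F\|_{C^r(\mathcal B)}$. In Sections 2 and 3, $C$ denotes constants that depend only on the data. In particular, **they do not depend on $\mu$**.

### 2.2 Integral form of the equation

For $T\in\mathbb N$ let $H=L^2([0,T],\mathbb R^d)$, with the norm $\|w\|^2=\frac1T\int_0^T|w|^2$. Let $|y|_i$ be the $H^1$ norm of $y$ on $I_i=[i-1,i]$. For $w\in H$ define

$$Jw(t)=\int_0^te^{s-t}w(s)\,ds\quad(0\le t\le T),\qquad Jw(t)=0\quad(t\le0),\qquad Aw=(SJw)|_{[0,T]}.$$

Since $(Jw)'=w-Jw$ on $[0,T]$, Young's inequality gives

$$\frac1T\sum_{i=1}^T|Aw|_i^2\le C\|w\|^2,\qquad \max_i|Aw|_i\le C\|w\|_\infty. \tag{3}$$

We represent $x\in\mathcal X$ by $v=x'+x=\Phi(Sx)$, restricted to $[0,T]$. Let $\mathcal V_T$ be the set of these functions. We have $Jv=x-e^{-t}x(0)$ on $[0,T]$. Hence $Av$ takes values in $\mathcal B$, and both $v$ and $Av$ are bounded by $C$ and $C$-Lipschitz. Moreover,

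$$|Sx(t)-Av(t)|\le\omega(t):=R\sum_{j=0}^m\int\min(1,e^{s-t})\,\mu_j(ds), \tag{4}$$

and $\omega(t)\to0$ as $t\to\infty$. Therefore

$$\sup_{v\in\mathcal V_T}\|v-\Phi(Av)\|\to0\qquad(T\to\infty). \tag{5}$$

The delays affect only the speed of this convergence, which is irrelevant for the entropy.

### 2.3 Small singular values

For $v\in\mathcal V_T$ let $L_v=\mathrm{Id}-D\Phi(Av)A$, acting on $H$. Define

$$s_i=\inf_{\dim E=i}\ \max_{\xi\in E,\ \|\xi\|=1}\|L_v\xi\|,\qquad n_v(s)=\#\{i:s_i\le s\}.$$

The next lemma is a variant of Carleman's resolvent inequality.

**Lemma 1.** *The operator $L_v$ is invertible, and*

$$\sum_{s_i\le1/e}\log(1/s_i)\le C_1T,\qquad C_1=\tfrac12d(m+1)\Lambda^2 .$$

**Proof:** The components of $A$ are convolutions with $\mu_j*(e^{-t}1_{t\ge0})$, whose squared $L^2(\mathbb R)$ norms are at most $1/2$. So $\mathcal K=\mathrm{Id}-L_v$ is a Volterra operator with $\|\mathcal K\|_{HS}^2\le C_1T$.

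Suppose first that the kernel is constant on the squares of a uniform grid and vanishes on the diagonal squares. Then $\mathrm{Id}-\mathcal K$ is a unipotent triangular matrix on step functions, and the identity on their orthogonal complement. The matrix has determinant $1$ and $\operatorname{tr}\mathcal K=0$, so its singular values $\sigma_i$ satisfy

$$\sum(\sigma_i^2-1-\log \sigma_i^2)=\|\mathcal K\|_{HS}^2 .$$

All terms are non-negative. Hence $\sum_{i\le k}(2\log(1/s_i)-1)\le\|\mathcal K\|_{HS}^2$ for every $k$.

Such kernels are dense among square-integrable Volterra kernels, and each $s_i$ is continuous in the operator norm. So the last inequality holds in general. It shows that $L_v$ is injective, hence invertible by the Fredholm alternative. Finally, $2\log(1/s)-1\ge\log(1/s)$ for $s\le1/e$. ∎

For $0<s<1$, let $\Pi_v^s$ be the spectral projection of $L_v^*L_v$ for $[0,s^2]$. Its rank is $n_v(s)$. With $M_v^s=(\mathrm{Id}-\Pi_v^s)L_v^{-1}$ we have

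$$\xi=\Pi_v^s\xi+M_v^sL_v\xi,\qquad\|M_v^s\|\le1/s. \tag{6}$$

## 3 Entropy at small scales

**Theorem 2.** *Let $r\ge19$. There are $\delta_*>0$ and $C$, depending only on the data, such that for all $\mu$ and all $0<\delta\le\delta_*$,*

$$h(\mathcal X)\le h(\mathcal X,\delta)+\frac{288\,d(m+1)\Lambda^2}{r}+\frac{C}{\log(1/\delta)} .$$

We pass repeatedly from precision $\rho$ to precision $\rho^2$. Apart from a summable error, one step is paid for only by the singular values below $\rho^q$, where $q$ is about $r/6$. Lemma 1 then bounds the total cost by a multiple of $T/q$.

### 3.1 Geometric tools

- **(F1)** [16, Lemma 2.2]. Let $\pi$ be the orthogonal projection onto a uniformly random $\kappa$-dimensional subspace of $\mathbb R^n$, with $\kappa<n$. If $|\zeta|=1$ and $t^2n<\kappa$, then $\mathbb P(|\pi\zeta|\le t)\le(et^2n/\kappa)^{\kappa/2}$.
- **(F2)** [17]. Let $W\subset\mathbb C^n$ be algebraic of pure dimension $\kappa$, and let $c_\kappa$ be the volume of the unit ball in $\mathbb C^\kappa$. The $2\kappa$-dimensional volume of $W$ in a ball of radius $t$ is at most $c_\kappa t^{2\kappa}\deg W$. If the centre lies on $W$, it is at least $c_\kappa t^{2\kappa}$ (Lelong's inequality).

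### 3.2 One refinement step

**Proposition 3.** *Let $q\ge3$ be an integer with $6q+1\le r$. There is $\rho_*>0$, depending only on the data, such that the following holds for $0<\rho\le\rho_*$ and all $T$ large enough in terms of $\rho$, $\mu$ and the data.*

*Let $Y\subset\mathcal V_T$ have $\|\cdot\|_\infty$-diameter at most $\rho$, and let $k$ be an integer with $n_v(\rho^q)\le k$ for all $v\in Y$. Then $Y$ is a union of at most*

$$\exp\Big(36k\log\frac1\rho+\frac{CT}{\log(1/\rho)}\Big)$$

*sets of $\|\cdot\|_\infty$-diameter at most $\rho^2$.*

**Proof:** Throughout, $\rho$ is small in terms of the data. We take $T\ge1/\rho$ so large that the supremum in (5) is at most $\rho^r$. Put

$$s=\rho^q,\qquad\sigma=s^4,\qquad\eta=s^6\ge\rho^{r-1}.$$

Fix $\bar v\in Y$. For $v\in Y$ write $u=v-\bar v$.

*Step 1: a piecewise polynomial equation.* Let

$$Q_0(y)(t)=\sum_{j=2}^{r-1}\frac1{j!}D^j\Phi(A\bar v(t))[y(t),\dots,y(t)].$$

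The coefficients are bounded and $C$-Lipschitz in $t$, and $H^1(I_i)$ is an algebra. So $Q_0$ is a polynomial map on $H^1(I_i)$, with uniformly bounded coefficients and no constant or linear term.

Let $\chi\in C^1[0,\infty)$ equal $1$ on $[0,1]$, be cubic on $[1,2]$, and vanish on $[2,\infty)$. On $I_i$ put $Q(y)=\chi(|y|_i^2/\rho)\,Q_0(y)$. Differentiating, and using $|y|_i^2\le2\rho$ on the support, we get in $H^1(I_i)$

$$\|DQ\|\le C\rho^{1/2},\qquad\operatorname{Lip}(DQ)\le C. \tag{7}$$

The map $\mathcal R(w)=L_{\bar v}w-Q(Aw)$ is $C^1$ and $C$-Lipschitz on $H$. For $v\in Y$, (3) gives $|Au|_i\le C\rho<\rho^{1/2}$, so the cut-off is inactive near $u$. Taylor's formula and (5) yield

$$\|\mathcal R(u)\|\le C\rho^r,\qquad\|D\mathcal R(u)-L_v\|\le C\rho^{r-1}. \tag{8}$$

*Step 2: reduction of the dimension.* Let $\Pi$ and $M$ be the operators in (6) for $\bar v$ and the threshold $\rho^{1/8}$. Let $V=\Pi H$. By Lemma 1,

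$$n:=\dim V\le\frac{8C_1T}{\log(1/\rho)}\le T. \tag{9}$$

For $z\in V$ define

$$w_0=0,\qquad w_{j+1}(z)=z+MQ(Aw_j(z)),\qquad w=w_{4r}.$$

By (3) and (7), the map $MQ(A\,\cdot)$ has Lipschitz constant $C\rho^{3/8}\le\rho^{1/4}$. So each $w_j$ is $2$-Lipschitz, $w_j(0)=0$, and $\Pi w(z)=z$.

For $v\in Y$, (6) reads $u=\Pi u+MQ(Au)+M\mathcal R(u)$. Thus

$$\|w_{j+1}(\Pi u)-u\|\le\rho^{1/4}\|w_j(\Pi u)-u\|+C\rho^{r-1/8}.$$

After $4r$ steps the error is at most $C\rho^{r-1/8}$. Setting $\Psi(z)=\|\mathcal R(w(z))\|^2$, we obtain

$$\|w(\Pi u)-u\|\le\eta,\qquad\Psi(\Pi u)\le\eta^2. \tag{10}$$

The *pattern* of $z$ records, for all $i\le T$ and $j\le4r$, which of $[0,1]$, $(1,2]$, $(2,\infty)$ contains $|Aw_j(z)|_i^2/\rho$. If $\|z\|\le2\rho$, then by (3) at most $C\rho T$ of these numbers exceed $1$. By (N1), at most $\exp(C\rho\log(1/\rho)T)$ patterns occur in this ball.

Given a pattern $\alpha$, replace each occurrence of $\chi$ in $\Psi$ by the corresponding polynomial piece. This gives a polynomial $\Psi_\alpha$ on $V$ of degree at most $D_r=2(r+5)^{4r}$. Since $\chi$ is $C^1$, the chain rule gives $\nabla\Psi(z)=\nabla\Psi_\alpha(z)$ at every $z$ with pattern $\alpha$.

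*Step 3: the directions in which $\Psi$ stays small.* Fix $v\in Y$, put $z=\Pi u$, and let

$$\mathcal C_v=\{\zeta\in V:\ \|\zeta\|=1,\ \Psi(z+\sigma\zeta)\le4\eta^2\}.$$

We claim that $\mathcal C_v$ is covered by at most $\rho^{-3k-\rho T}$ balls of radius $\rho^2$ centred at unit vectors.

For $\zeta\in\mathcal C_v$ put $\xi=(w(z+\sigma\zeta)-u)/\sigma$. Then $\Pi\xi=\zeta$ and $\|\xi\|\le3$. We have

$$\frac{\mathcal R(u+\sigma\xi)-\mathcal R(u)}\sigma=D\mathcal R(u)\xi-E,\qquad E=\frac{Q(Au+\sigma A\xi)-Q(Au)}\sigma-DQ(Au)A\xi .$$

The left side has norm at most $3\eta/\sigma=3s^2$. By (8), $\|L_v\xi-E\|\le Cs^2$.

Put $a_i=|A\xi|_i$, so that $\sum a_i^2\le CT$. By (7), $|E|_i\le C\min(a_i,\sigma a_i^2)$. The set $B=\{i:a_i>s^{-2}\}$ has at most $Cs^4T$ elements.

- For $i\notin B$ we have $|E|_i\le Cs^2a_i$.
- For $i\in B$, the Poincaré inequality shows that $E$ is within $Cs^2a_i$, in $L^2(I_i)$, of a step function with $\lceil s^{-2}\rceil$ equal steps.

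Let $Z_B$ be the space of such step functions supported on $\bigcup_{i\in B}I_i$. Then $\dim Z_B\le Cs^2T$ and $\operatorname{dist}(L_v\xi,Z_B)\le Cs^2$. By (6), the vector $\zeta=\Pi\xi$ lies within $Cs\le\rho^2/4$ of the unit ball of the subspace

$$\Pi\big(\Pi_v^sH+M_v^sZ_B\big).$$

This subspace has dimension at most $k+Cs^2T$, so its unit ball has a $\rho^2/4$-net with at most $\rho^{-3(k+Cs^2T)}$ points. By (N1) there are at most $\exp(Cs^4\log(1/s)T)$ sets $B$. We have covered $\mathcal C_v$ by at most $\rho^{-3k-\rho T}$ balls of radius $\rho^2/2$. Doubling the radii and moving the centres into $\mathcal C_v$ proves the claim.

*Step 4: slicing.* Let $Y'\subset Y$ be a finite set whose points are at $\|\cdot\|$-distance at least $\rho^6$ from each other. Put $\kappa=\min(n,\,3k+\lceil2\rho T\rceil)$. We claim that some subspace $U\subset V$ of codimension $\kappa$ is disjoint from $\mathcal C_v$ for at least half of the $v\in Y'$.

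If $\kappa=n$, take $U=0$. Otherwise let $U=\ker\pi$, with $\pi$ as in (F1). If $U$ meets $\mathcal C_v$, then one of the centres from Step 3 satisfies $\|\pi\zeta\|\le\rho^2$. Since $e\rho^4n/\kappa\le\rho^2$, this has probability at most

$$\rho^{-3k-\rho T}\rho^{\kappa}\le\rho^{\rho T}\le\tfrac12 .$$

Averaging over $Y'$ proves the claim. Fix such a $U$, and call $v\in Y'$ *good* if $U\cap\mathcal C_v=\emptyset$.

Write $\nabla_U$ for the gradient along $U$. The critical values of each complexified map $\nabla_U\Psi_\alpha:V_{\mathbb C}\to U_{\mathbb C}$ lie in a proper algebraic subset. So there is a common regular value $b\in U$ with $\|b\|\le\eta^2$. Each set

$$W_\alpha=\{\nabla_U\Psi_\alpha=b\}\subset V_{\mathbb C}$$

is empty or of pure dimension $\kappa$. By Bézout's inequality, its degree is at most $D_r^n$.

For good $v$ and $z=\Pi u$, minimize $\Psi(z+\zeta)-\langle b,\zeta\rangle$ over $\zeta\in U$ with $\|\zeta\|\le\sigma$. The value at $0$ is at most $\eta^2$, and the values on the boundary exceed $3\eta^2$. So the minimum is interior, and it gives a point

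$$z_v\in\bigcup_\alpha W_\alpha,\qquad\|z_v-\Pi u\|\le\sigma,\qquad\|z_v\|\le2\rho .$$

(If $U=0$, then $z_v=z$ and $W_\alpha=V_{\mathbb C}$.)

By (10) and the Lipschitz bound on $w$, the points $z_v$ are at mutual distance at least $\rho^6/2-\eta-2\sigma\ge\rho^6/3$. Apply (F2) to the disjoint open balls of radius $\rho^6/6$ around them, and to the ball of radius $3\rho$ around $0$. Each $W_\alpha$ contains at most $D_r^n(18\rho^{-5})^{2\kappa}\le D_r^n\rho^{-12\kappa}$ of these points. With (9) and the bound on the number of patterns, we get

$$\log\#Y'\le36k\log\frac1\rho+\frac{CT}{\log(1/\rho)}. \tag{11}$$

*Step 5: return to the supremum norm.* Take $Y'$ maximal. Every $v\in Y$ then has $\|v-v'\|\le\rho^6$ for some $v'\in Y'$. As $v-v'$ is $C$-Lipschitz, $\sup_{I_i}|v-v'|>\rho^2/2$ forces $\int_{I_i}|v-v'|^2\ge\rho^6/C$. So this happens for at most $C\rho^6T$ indices.

Classify $v$ by $v'$, by this set of indices, and by a class of diameter $\rho^2$ from (N2) on each of the corresponding intervals. This multiplies the count in (11) by at most $\exp(C\rho^4T)$. The resulting classes have $\|\cdot\|_\infty$-diameter at most $\rho^2$. ∎

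### 3.3 Summation over the scales

**Proof of Theorem 2:** Let $q=\lfloor(r-1)/6\rfloor$, so that $q\ge3$ and $q\ge r/8$. Put

$$\rho_0=\delta^{1/2},\qquad\rho_{j+1}=\rho_j^2,\qquad\ell_j=\log(1/\rho_j)=2^j\ell_0 .$$

Fix $p\in\mathbb N$ and let $T$ be large. Take a subset of $\mathcal X$ of diameter at most $\delta$ on $[0,T]$, and let $Y\subset\mathcal V_T$ represent it.

By (4), $|v(t)-\tilde v(t)|\le C\delta+C\omega(t)$ on $Y$. This is at most $\rho_0$ for $t\ge t_0$, where $t_0$ does not depend on $T$. By (N2) on $[0,t_0]$, the set $Y$ splits into pieces of diameter at most $\rho_0$, whose number is bounded independently of $T$.

Split these further according to the numbers $k_j=n_v(\rho_j^q)$, $0\le j<p$. By Lemma 1 there are at most $(C_1T+1)^p$ possibilities, and each satisfies

$$\sum_{j<p}k_j\ell_j\le\sum_i\ \sum_{j:\ q\ell_j\le\log(1/s_i)}\ell_j\le\frac2q\sum_{s_i\le1/e}\log\frac1{s_i}\le\frac{2C_1T}q .$$

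Apply Proposition 3 successively with $\rho_0,\dots,\rho_{p-1}$. Since $\sum1/\ell_j\le2/\ell_0$, each class splits into at most $\exp(72C_1T/q+CT/\ell_0)$ sets of diameter at most $\rho_p$.

Finally, record $x(0)$ to precision $\rho_p$, at a cost independent of $T$. Because $x=e^{-t}x(0)+Jv$, the resulting sets of solutions have diameter at most $\rho_p$ on $[0,T]$. Letting $T\to\infty$ gives

$$h(\mathcal X,\rho_p)\le h(\mathcal X,\delta)+576\,C_1/r+C/\ell_0 .$$

Now let $p\to\infty$. ∎

## 4 Topological tools

Persistence requires no smoothness of the perturbation. In this section $f\in C^2$, $K$ is isolating, and we consider

$$x'(t)=f(x(t))+G(x_t), \tag{12}$$

where $G:C(\mathbb R,K)\to\mathbb R^d$ is continuous and bounded. This includes state-dependent and unbounded delays. We write $\|G\|=\sup|G|$, and $\mathcal X(G)$ for the set of entire solutions in $K$.

### 4.1 Shadowing by solutions of the perturbed equation

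**Definition 2.** A compact set $Z\subset\operatorname{Inv}K$ without equilibria is a *hyperbolic block* if the following hold.

- Along the orbits of its points there is an invariant splitting $E^s\oplus\mathbb Rf\oplus E^u$, written $\xi=\pi^s\xi+\alpha(\xi)f+\pi^u\xi$. It is continuous on $Z$.
- There are $C_0$ and $\lambda>\kappa\ge0$ such that at every point of $\varphi_t(Z)$, $t\in\mathbb R$, and for all $s\ge0$,

$$\|D\varphi_s\,\pi^s\|,\ \|D\varphi_{-s}\,\pi^u\|\le C_0e^{\kappa|t|-\lambda s},\qquad\|\alpha\|\le C_0e^{\kappa|t|}.$$

A uniformly hyperbolic set without equilibria is an invariant block with $\kappa=0$.

A *$(\beta,T)$-chain* is a function $\gamma$ that solves the ODE on each interval $[jT,(j+1)T)$, $j\in\mathbb Z$, and whose two one-sided limits at each $jT$ lie in $Z$ and are at most $\beta$ apart.

**Lemma 4.** *For each hyperbolic block $Z$ there are $C_Z,\beta_0,T_0>0$ with the following property. Let $0<\beta\le\beta_0$, $T\ge T_0$ and $\|G\|\le\beta^2e^{-\kappa T}$. For every $(\beta,T)$-chain $\gamma$ there are $x\in\mathcal X(G)$ and a Lipschitz function $\theta$ with $\theta(0)=0$ and*

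$$|\theta'-1|\le C_Z\beta,\qquad|x\circ\theta-\gamma|\le C_Z\beta .$$

*If $Z$ is a uniformly hyperbolic set and $\gamma$ is an orbit in $Z$ of period $p$, then $x$ can be chosen with period $\theta(p)$.*

**Proof:** Here $C$ depends only on $f$, $K$ and $Z$. Take $T_0\ge2$ and put

$$t_j=jT,\quad\varrho(s)=e^{-\kappa\operatorname{dist}(s,T\mathbb Z)},\quad\psi(t)=\max(1-t,0),\quad U(s,s')=D\varphi_{s-s'}(\gamma(s')).$$

Let $\mathcal D$ be the set of pairs $(b,c)$, with $b\in L^\infty(\mathbb R,\mathbb R^d)$ and $c\in(\mathbb R^d)^{\mathbb Z}$, such that

$$|b|\le\beta^{3/2}\varrho^2,\qquad|c_j|\le2\beta .$$

With the weak-$*$ topology for $b$ and the product topology for $c$, this set is convex, compact and metrizable.

On $[t_j,t_{j+1})$ define

$$\begin{aligned}w(s)={}&U(s,t_j)\pi^sc_j-U(s,t_{j+1})\pi^uc_{j+1}+\alpha(c_j)\psi(s-t_j)f(\gamma(s))\\&+\int_{t_j}^sU(s,s')\pi^sb(s')\,ds'-\int_s^{t_{j+1}}U(s,s')\pi^ub(s')\,ds',\\a(s)={}&\alpha(c_j)\psi'(s-t_j)-\alpha(b(s)).\end{aligned}$$

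All objects are taken along this segment of $\gamma$, with $c_j$ attached to its left end and $c_{j+1}$ to its right end. Differentiation gives, almost everywhere,

$$w'=Df(\gamma)w+af(\gamma)+b. \tag{13}$$

Both ends of the segment lie in $Z$. So the kernels in the integrals are bounded by $C_0e^{-\lambda|s-s'|}/\varrho(s')$, and the integrals by $C\beta^{3/2}\varrho(s)$. Consequently $|w|,|a|\le C\beta\varrho$.

Let $e_j$ be the jump of $\gamma+w$ at $t_j$, and let $\pi^u_\pm$ be the projections at $\gamma(t_j^\pm)$. The jump of $w$ is

$$c_j+(\pi^u_--\pi^u_+)c_j+O(\beta e^{-\lambda T}+\beta^{3/2}).$$

By uniform continuity of $\pi^u$ on $Z$, we get $|c_j-e_j|\le2\beta$ if $\beta_0$ is small and $T_0$ is large.

Put $y(s)=\gamma(s)+w(s)-\psi(s-t_j)e_j$ on $[t_j,t_{j+1})$. This function is continuous and $C\beta$-close to $\gamma$, so it takes values in $K$. Let $\theta(s)=\int_0^s(1+a)$ and $x=y\circ\theta^{-1}$. Define

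$$\tilde b=(1+a)\big[f(\gamma+w)-f(\gamma)+G(x_{\theta(s)})\big]-Df(\gamma)w,\qquad\tilde c_j=c_j-e_j. \tag{14}$$

Since $\varrho^2\ge e^{-\kappa T}$, we have

$$|\tilde b|\le C\beta^2\varrho^2+2\|G\|\le\beta^{3/2}\varrho^2 .$$

So (14) maps $\mathcal D$ into itself. Along a convergent sequence in $\mathcal D$, the functions $a$ converge weak-$*$, while $w$, $\theta$ and $x$ converge locally uniformly. Hence (14) is continuous, and the Schauder–Tychonoff theorem gives a fixed point.

At the fixed point $e_j=0$. Equations (13) and (14) give $y'=\theta'\,(f(y)+G(x_\theta))$ almost everywhere, so $x$ solves (12).

For an orbit in a uniformly hyperbolic set, repeat the argument with $\varrho=1$ and no $c_j$, taking the integrals from $-\infty$ and to $+\infty$. If $\gamma$ and $b$ have period $p$, so do $w$ and $a$. Then $x$ has period $\theta(p)$ and $\tilde b$ has period $p$. So the fixed point can be taken among $p$-periodic functions. ∎

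### 4.2 Lower bound for the entropy

An ergodic measure $\nu$ of the flow on $\operatorname{Inv}K$ is *hyperbolic* if it is not supported on an equilibrium and has exactly one zero Lyapunov exponent. By Oseledets' theorem, the usual tempering estimates and Lusin's theorem, such a measure has hyperbolic blocks of measure arbitrarily close to $1$. These are the Pesin sets [18]. We write $h_\nu$ for the entropy of $\nu$ under $\varphi_1$.

**Theorem 5.** *Let $\nu$ be hyperbolic and $h'<h_\nu$. There is $\varepsilon_0>0$ such that $h(\mathcal X(G))\ge h'$ whenever $\|G\|\le\varepsilon_0$.*

**Proof:** We may assume $h'\ge0$. Take $h'<h_1<h_2<h_\nu$. By the Brin–Katok local entropy formula [19], there are $\delta>0$ and a block $Z$ of positive measure such that

$$\nu\Big\{p':\sup_{0\le t\le T}|\varphi_tp'-\varphi_tp|\le\delta\Big\}\le e^{-h_2T}$$

for all $p\in Z$ and all large integers $T$.

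For small $\beta$, choose $\Delta\subset Z$ of positive measure and diameter at most $\beta$. By Khintchine's recurrence theorem, $\nu(\Delta\cap\varphi_{-T}\Delta)\ge\nu(\Delta)^2/2$ for infinitely many integers $T$. For a large such $T$, a maximal separated subset of $\Delta\cap\varphi_{-T}\Delta$ gives at least $e^{h_1T}$ orbit segments of length $T$. They begin and end in $\Delta$, and their mutual supremum distances exceed $\delta$.

Put $\varepsilon_0=\beta^2e^{-\kappa T}$. Every word of $k$ such segments, placed on $[0,kT]$, extends to a $(\beta,T)$-chain. Lemma 4 assigns to it a pair $(x,\theta)$.

Let $L=1+\sup_K|f|$, which bounds $|x'|$. The functions $\theta(s)-s$ are $C_Z\beta$-Lipschitz. By (N2), on $[0,kT]$ they fall into at most $\exp(C'(1+\beta kT))$ classes of diameter $\delta/(4L)$, with $C'$ independent of $\beta,k,T$.

For two different words in one class there is $s\in[0,kT]$ with

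$$|x(\theta(s))-\tilde x(\theta(s))|>\delta-2C_Z\beta-\delta/4\ge\delta/2 .$$

Since $\theta(s)\le(1+C_Z\beta)kT$, letting $k\to\infty$ gives

$$h(\mathcal X(G))\ge\frac{h_1-C'\beta}{1+C_Z\beta}.$$

This exceeds $h'$ if $\beta$ was chosen small enough. ∎

## 5 Applications

### 5.1 Continuity of the entropy

Let $\mathcal X_{\varepsilon,\mu}$ be the set of entire solutions in $K$ of

$$x'(t)=f(x(t))+\varepsilon\,g(Sx(t)). \tag{15}$$

Let $h_0$ be the topological entropy of $\varphi$ on $\operatorname{Inv}K$. Let $h_{\rm hyp}$ be the supremum of $h_\nu$ over its hyperbolic measures, or $0$ if there are none.

**Theorem 6.** *Let $f,g\in C^\infty$ and let $K$ be isolating. In every dimension,*

$$h_{\rm hyp}\le\liminf_{\varepsilon\to0}\ \inf_\mu h(\mathcal X_{\varepsilon,\mu})\le\limsup_{\varepsilon\to0}\ \sup_\mu h(\mathcal X_{\varepsilon,\mu})\le h_0 .$$

*If $d\le3$, then*

$$\lim_{\varepsilon\to0}\ \sup_\mu|h(\mathcal X_{\varepsilon,\mu})-h_0|=0 .$$

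*For every $d\ge4$ there are $f,g,K$ for which this last assertion fails.*

**Proof:** The functional $G(x)=\varepsilon g(Sx(0))$ is continuous and $\|G\|=O(\varepsilon)$, uniformly in $\mu$. So the first inequality follows from Theorem 5.

For the last one, fix $\delta$ and $T$, and let $\mathcal X_0$ be the set of entire solutions of the ODE in $K$. By the Arzelà–Ascoli theorem, for small $\varepsilon$ and all $\mu$, every element of $\mathcal X_{\varepsilon,\mu}$ is within $\delta/4$ on $[0,T]$ of an element of $\mathcal X_0$. Hence

$$h(\mathcal X_{\varepsilon,\mu},\delta)\le\tfrac1T\log N(\mathcal X_0,T,\delta/2).$$

For each $r$, the data of (15) are bounded for $|\varepsilon|\le1$, and $\Lambda$ does not depend on $r$. Apply Theorem 2, let $\varepsilon\to0$, and then let $T\to\infty$. This gives

$$\limsup_{\varepsilon\to0}\ \sup_\mu h(\mathcal X_{\varepsilon,\mu})\le h_0+\frac{\mathrm{const}}r+\frac{C(r)}{\log(1/\delta)} .$$

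Now let $\delta\to0$, and then $r\to\infty$.

An ergodic measure of positive entropy has a zero exponent in the flow direction. By Ruelle's inequality [20] for $\varphi_1$ and $\varphi_{-1}$, it also has a positive and a negative exponent. So such measures do not exist for $d\le2$, and they are hyperbolic for $d=3$. The variational principle gives $h_{\rm hyp}=h_0$ for $d\le3$.

For $d\ge4$, take the Rössler system and the set $K$ of Section 5.2, for which $h_0>0$. Add the equations $x_4'=x_4^2+\varepsilon$ and $x_i'=-x_i$ for $i>4$. The set $K\times[-1,1]^{d-3}$ is isolating for $\varepsilon=0$, but it contains no entire solution for $\varepsilon>0$. ∎

### 5.2 The Rössler system with arbitrary delays

Let

$$f(x)=\big(-x_2-x_3,\ \ x_1+0.2\,x_2,\ \ 0.2+x_3(x_1-5.7)\big),$$

and let $P$ be the Poincaré map of the ODE on the section $\{x_1=0,\ x_1'>0\}$. We use the following computer-assisted facts about the unperturbed system, from [21, Theorem 4] and [22, Sections 3.2 and 4.3].

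- There is a rectangle $W$ in the section with $P(W)\subset\operatorname{int}W$.
- There are disjoint closed strips $N_1,N_2\subset W$ such that $\mathcal H=\operatorname{Inv}(P^2,N_1\cup N_2)$ lies in their interior and is uniformly hyperbolic.
- Itineraries conjugate $P^2|_{\mathcal H}$ to the shift on $\Sigma_2=\{1,2\}^{\mathbb Z}$.

The set $K=\bigcup_{t\ge0}\varphi_t(W)$ is compact. It is isolating, since every entire orbit in it meets $\operatorname{int}W$ at arbitrarily negative times. The orbits through $\mathcal H$ form a uniformly hyperbolic set $\Gamma$, and $h_0>0$.

Let $\mathcal I(G)$ consist of those $x\in\mathcal X(G)$ whose visits to $W$ form a sequence $\dots<t_{-1}<t_0=0<t_1<\dots$ with $x(t_{2k})\in N_1\cup N_2$ for all $k$. The second return map on $\mathcal I(G)$ is $\mathcal P^2x=x_{t_2}$. The itinerary $\iota(x)\in\Sigma_2$ is defined by $x(t_{2k})\in N_{\iota(x)_k}$.

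**Theorem 7.** *For the Rössler system the following hold.*

1. *There is $\varepsilon_0>0$ such that for every continuous $G$ with $\|G\|\le\varepsilon_0$, each solution of (12) that meets $W$ returns to $\operatorname{int}W$, and $\iota$ is a semiconjugacy from $(\mathcal I(G),\mathcal P^2)$ onto the full shift. Every $k$-periodic sequence has a $k$-periodic preimage.*
2. *For each $g\in C^1$ there is $c>0$ such that $\iota$ is a conjugacy for (1) whenever $|\varepsilon|(1+\max_j\tau_j)\le c$.*
3. *Let $p$ be the second return time of the point of $\mathcal H$ with itinerary $\dots111\dots$. For all small $|\varepsilon|$ and all $\tau\ge0$, the equation $x'=f(x)+\varepsilon f(x(t-\tau))$ has at least $|\varepsilon|\tau/(2p)-2$ fixed points of $\mathcal P^2$ with this itinerary. In particular, $\iota$ is not injective if $|\varepsilon|\tau\ge8p$.*
4. *For each $g\in C^\infty$, the entropy of (15) in $K$ tends to $h_0$ as $\varepsilon\to0$, uniformly in the delays.*

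**Proof:** Assertion 4 is a case of Theorem 6.

*Assertion 1.* The field $f$ is transversal to $W$. By Gronwall's inequality, a curve starting in $W$ with $|x'-f(x)|\le\varepsilon_0$ returns transversally to $\operatorname{int}W$. The return point and time are close to those of the ODE. It follows that $\mathcal I(G)$ is compact and that $\iota$ and $\mathcal P^2$ are continuous.

Given a sequence in $\Sigma_2$, apply Lemma 4 to the orbit $\gamma\subset\Gamma$ with this itinerary. Use a small $\beta$, independent of the sequence, and take $\varepsilon_0\le\beta^2$. The visits of the resulting solution to $W$ correspond one-to-one to those of $\gamma$ and are close to them. As $\mathcal H\subset\operatorname{int}(N_1\cup N_2)$, a time translate of this solution has the required itinerary. The periodic case follows from the last part of Lemma 4.

*Assertion 2.* Put $\tau=\max_j\tau_j$. Below, $o(1)$ refers to $\varepsilon\to0$, uniformly in the delays and in the solution.

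For $x\in\mathcal I(G)$, the point $x(t_{2k})$ is $o(1)$-close to the point of $\mathcal H$ with itinerary $\iota(\mathcal P^{2k}x)$. Otherwise, translating and passing to a limit would give two points of $\mathcal H$ with the same itinerary. Let $\gamma\subset\Gamma$ have itinerary $\iota(x)$. Gronwall's inequality and the implicit function theorem give a $C^1$ time change $\theta$ with

$$x\circ\theta=\gamma+w,\qquad w\perp f(\gamma),\qquad\theta'=1+a,\qquad|\theta(0)|+\|w\|_\infty+\|a\|_\infty=o(1).$$

Then (13) holds, with $b$ given by the first formula in (14).

Take two solutions with the same itinerary, and let $\delta w,\delta a,\delta b$ be the differences of these functions. They are bounded and satisfy (13). Hyperbolicity bounds $\pi^s\delta w$ and $\pi^u\delta w$ by $C\|\delta b\|_\infty$. The identity $\langle\delta w,f(\gamma)\rangle=0$ and its derivative then give

$$\|\delta w\|_\infty+\|\delta a\|_\infty\le C\|\delta b\|_\infty .$$

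A delayed value is $x(\theta(s)-\tau_j)=(\gamma+w)(s')$, where $\int_{s'}^s(1+a)=\tau_j$. For the two solutions, the points $s'$ differ by at most $C\tau\|\delta a\|_\infty$. Hence (14) yields

$$\|\delta b\|_\infty\le\big(o(1)+C|\varepsilon|(1+\tau)\big)\big(\|\delta w\|_\infty+\|\delta a\|_\infty\big).$$

For small $c$ this forces $\delta w=0$ and $\delta a=0$. So the solutions differ by a small time shift. The shift is zero, because both cross $W$ transversally at time $0$. Thus $\iota$ is a continuous bijection of compact sets, hence a conjugacy.

*Assertion 3.* Let $\gamma$ be the orbit in question and $y_0(s)=\gamma(ps)$. For $\vartheta\in[0,1]$, look for a $1$-periodic function $y$ and a number $T$ such that

$$y'=T\big[f(y)+\varepsilon f(y(\cdot-\vartheta))\big],$$

and $y(0)$ lies on the section. Since $\gamma$ is hyperbolic, the linearization at $(y_0,p)$ for $\varepsilon=0$ is invertible. The uniform contraction principle gives a solution near $(y_0,p)$, continuous in $\vartheta$, with

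$$T(\vartheta)=p+\varepsilon\,\ell\big(y_0'(\cdot-\vartheta)\big)+O(\varepsilon^2).$$

Here $\ell$ is a fixed bounded linear functional on continuous $1$-periodic functions.

For $\vartheta=0$ we have $T=p/(1+\varepsilon)$. Since $y_0'$ has mean zero, the coefficient of $\varepsilon$ has mean zero in $\vartheta$, so it vanishes at some $\vartheta_1\in(0,1)$. For small $|\varepsilon|$ it follows that

$$\Big|\frac1{T(0)}-\frac1{T(\vartheta_1)}\Big|\ge\frac{|\varepsilon|}{2p}.$$

The continuous function $\tau/T(\vartheta)-\vartheta$ therefore takes at least $|\varepsilon|\tau/(2p)-2$ integer values on $[0,\vartheta_1]$. For each such value $j$, the function $x(t)=y(t/T)$ solves the equation with delay $\tau=(j+\vartheta)T$. It is a fixed point of $\mathcal P^2$ with itinerary $\dots111\dots$ and second return time $T$. Since $j=\lfloor\tau/T\rfloor$, these solutions are distinct. ∎

### 5.3 A comment about the assumptions

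The perturbation in Theorem 7(3) is one of those studied in [1], with the delay allowed to vary. So even for that example, conjugacy cannot hold uniformly in the delay, and the scale $|\varepsilon|\tau\sim1$ in Theorem 7(2) is the correct one.

A term depending on $r$ is unavoidable in Theorem 2, because entropy is not upper semicontinuous in the $C^r$ topology even in finite dimension [23]. We have not optimized its coefficient.

Our thresholds for $\varepsilon$ are not explicit. We do not claim that the value $10^{-3}$, verified in [1] for $\tau=1$, works for all delays.

## References

1. R. Szczelina, P. Zgliczyński, *High-order Lohner-type algorithm for rigorous computation of Poincaré maps in systems of Delay Differential Equations with several delays*, arXiv:2206.13873.
2. K. Wójcik, P. Zgliczyński, *Topological horseshoes and delay differential equations*, Discrete Contin. Dyn. Syst. 12 (2005).
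3. M. Capiński, P. Zgliczyński, *Covering relations and non-autonomous perturbations of ODEs*, arXiv:math/0309034.
4. A. Gierzkiewicz, R. Szczelina, *Sharkovskii theorem for infinite dimensional dynamical systems*, arXiv:2411.19190.
5. J. Gimeno, R. de la Llave, J. Yang, *Persistence of hyperbolic solutions of ODE's under functional perturbations: applications to the motion of relativistic charged particles*, preprint.
6. O. Hénot, J.-P. Lessard, J. D. Mireles James, *The Mackey–Glass equation is chaotic*, arXiv:2612.30419.
7. Y. Yomdin, *Volume growth and entropy*, Israel J. Math. 57 (1987).
8. S. Newhouse, *Continuity properties of entropy*, Ann. of Math. 129 (1989).
9. J. Buzzi, *Intrinsic ergodicity of smooth interval maps*, Israel J. Math. 100 (1997).
10. J. D. Farmer, *Chaotic attractors of an infinite-dimensional dynamical system*, Physica D 4 (1982).
11. C. Luo, D. Yang, *Symbolic extension of $C^{1,\alpha}$ maps in arbitrary dimensions*, arXiv:2608.05701.
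12. *The Downarowicz–Newhouse bound for symbolic extension entropy*, arXiv:2612.32212.
13. A. Katok, *Lyapunov exponents, entropy and periodic orbits for diffeomorphisms*, Publ. Math. IHÉS 51 (1980).
14. Z. Lian, L.-S. Young, *Lyapunov exponents, periodic orbits, and horseshoes for semiflows on Hilbert spaces*, J. Amer. Math. Soc. 25 (2012).
15. S. Yanchuk, P. Perlikowski, *Delay and periodicity*, Phys. Rev. E 79 (2009).
16. S. Dasgupta, A. Gupta, *An elementary proof of a theorem of Johnson and Lindenstrauss*, Random Structures Algorithms 22 (2003).
17. E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.
18. L. Barreira, Ya. Pesin, *Nonuniform Hyperbolicity*, Cambridge University Press, 2007.
19. M. Brin, A. Katok, *On local entropy*, Lecture Notes in Math. 1007, Springer, 1983.
20. D. Ruelle, *An inequality for the entropy of differentiable maps*, Bol. Soc. Brasil. Mat. 9 (1978).
21. I. Walawska, D. Wilczak, *An implicit algorithm for validated enclosures of the solutions to variational equations for ODEs*, arXiv:1509.07388.
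22. T. Kapela, M. Mrozek, D. Wilczak, P. Zgliczyński, *CAPD::DynSys: a flexible C++ toolbox for rigorous numerical analysis of dynamical systems*, arXiv:2010.07097.
23. M. Misiurewicz, *Diffeomorphism without any measure with maximal entropy*, Bull. Acad. Polon. Sci. 21 (1973).
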